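\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}
\newcommand{\mwis}{\textsc{MWIS}}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{Maximum Weight Independent Set when excluding an induced minor: $tK_4\uplus C_4$ and $tC_t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Duron, Geniet, Thomassé, and Wesolek [ESA '23] solved \textsc{Maximum Independent Set} in quasipolynomial time in graphs excluding $tC_3\uplus C_4$ as an induced minor. They left open whether this can be done for every disjoint union of cycles, starting with $C_4\uplus C_4$.

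We improve both the running time and the range of their theorem, and allow vertex weights. First, the problem is solvable in \emph{polynomial} time when $tC_3\uplus C_4$, or even $tK_4\uplus C_4$, is excluded. It is also polynomial in graphs without $k$ pairwise non-adjacent minor models of a fixed planar graph. This was conjectured by Chudnovsky, Reinald, and Thomassé, and was open for two cycles. Second, the problem is solvable in time $2^{(t\log n)^{O(1)}}$ when $tC_t$ is excluded. This rests on a general principle: a quasipolynomial-time algorithm exists in every hereditary class whose members of logarithmic degeneracy have polylogarithmic treewidth.
\end{abstract}

\section{Introduction}

In \textsc{Max Weight Independent Set} (\mwis{} for short), one is given a graph with non-negative vertex weights, and looks for a heaviest set of pairwise non-adjacent vertices. The problem is NP-hard in planar graphs, hence in every class defined by excluding a non-planar induced minor.

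Dallard, Milanič, and Štorgel~\cite{DMS} asked if excluding a planar induced minor $H$ always makes it tractable. Bonnet and Chang~\cite{BC} recently showed that it does not, and NP-hardness is now known even when $H$ is one of several 16-vertex trees~\cite{CMPR}. The task is thus to find out which graphs $H$ lead to efficient algorithms. Paths~\cite{GL} and cycles~\cite{GLPPR} give quasipolynomial time, and friendship graphs give polynomial time (see~\cite{BDGTW} for the unweighted problem, and also~\cite{MRS}).

Disjoint unions of cycles are a natural next case. Bonamy et al.~\cite{Bonamy} solved the unweighted problem in time $n^{O_t(\log n)}$ for $H=tC_3$, and Bonnet, Duron, Geniet, Thomassé, and Wesolek~\cite{BDGTW} did so for $H=tC_3\uplus C_4$. Chudnovsky, Reinald, and Thomassé~\cite{CRT} extended the former result to graphs without $k$ independent (that is, disjoint and pairwise non-adjacent) minor models of a fixed planar graph. All three algorithms begin with a branching step that takes quasipolynomial time. A positive answer to the following is conjectured in~\cite{CRT}, where it is noted that the case of two independent cycles is already open.

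\begin{question}\label{q:poly}
For every planar graph $H$ and integer $k$, can a maximum independent set be found in polynomial time in graphs without $k$ independent $H$-minor models?
\end{question}

The class in Question~\ref{q:poly} forbids many independent large cliques. Excluding a union of holes as an induced minor does not, and less is known in that setting. The next question is put forward as a milestone in~\cite{BDGTW}, with $C_4\uplus C_4$ as its first open case.

\begin{question}\label{q:qp}
For every $t$, can a maximum independent set be found in quasipolynomial time in $tC_t$-induced-minor-free graphs?
\end{question}

So far, these graphs were known to admit a quasipolynomial-time approximation scheme~\cite{BCMPR,CMPRR} and an exact algorithm running in time $2^{O_t(\sqrt{n\log n})}$~\cite{CMPRR}. Table~\ref{tbl} summarizes the situation.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
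\toprule
excluded pattern & previous exact algorithm & this paper\\
\midrule
induced minor $tC_3\uplus C_4$ & $n^{O_t(\log n)}$ \cite{BDGTW} & polynomial\\
$k$ independent $H$-minors, $H$ planar & $n^{O_{H,k}(\log n)}$ \cite{CRT} & polynomial\\
induced minor $tC_t$ & $2^{O_t(\sqrt{n\log n})}$ \cite{CMPRR} & $2^{(t\log n)^{O(1)}}$\\
\bottomrule
\end{tabular}
\caption{Running times for finding a maximum independent set.}\label{tbl}
\end{table}

\medskip\noindent\textbf{Our results.}
We answer both questions positively. We begin by making the quasipolynomial algorithm of~\cite{BDGTW} polynomial, on a larger class.

\begin{theorem}\label{thm:K4}
For every $t$, \mwis{} can be solved in polynomial time in $tK_4\uplus C_4$-induced-minor-free graphs, and in particular in $tC_3\uplus C_4$-induced-minor-free graphs.
\end{theorem}

Here $K_4$ cannot be replaced by $K_5$ unless P${}={}$NP, since $K_5$ is not planar. On the way we settle Question~\ref{q:poly}.

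\begin{theorem}\label{thm:kH}
For every planar graph $H$ and integer $k$, \mwis{} can be solved in polynomial time in graphs without $k$ independent $H$-minor models.
\end{theorem}

Both proofs replace the branching step by a polynomial list of \emph{containers}. These are vertex sets free of some small obstacles (short holes, or bicliques), such that every independent set $I$ lies in one of them. Lists of this kind were known for excluded unions of edges~\cite{Alekseev} and of claws~\cite{BM}, cases in which a vertex of a container has boundedly many neighbors in it that belong to $I$. We have no such bound. Instead, we take a minimal part of $I$ that induction fails to handle. This part still has a container, and we use that container to recognize a set which meets all obstacles and almost avoids $I$. Inside the final containers we rely on the structural results of~\cite{BDGTW,CRT}.

Our other main result answers Question~\ref{q:qp}. It covers every disjoint union of cycles, as each of them is an induced minor of some $tC_t$.

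\begin{theorem}\label{thm:tCt}
For $t\ge4$, \mwis{} can be solved in time $2^{(t\log n)^{O(1)}}$ in $n$-vertex $tC_t$-induced-minor-free graphs.
\end{theorem}

We show that the $d$-degenerate graphs of this class have treewidth at most $(dt)^{O(1)}\log n$, starting from the induced Erdős--Pósa theorem for long holes~\cite{CMPRR}. We then apply the following theorem, which makes no reference to induced minors.

\begin{theorem}\label{thm:transfer}
There is a constant $c$ with the following property. Given an $n$-vertex graph $G$ and an integer $w\ge 1$ such that every $(c\log n)$-degenerate induced subgraph of $G$ has treewidth less than $w$, \mwis{} can be solved on $G$ in time $n^{O(w\log^4 n)}$.
\end{theorem}

For this we prove that every maximal independent set $I$ almost avoids a balanced separator that has a short description. The separator itself may be large. A fixed-point argument yields edge lengths and a flow along shortest paths, such that a random sample of the paths induces a sparse graph. This graph has small treewidth, so many pairs of vertices must be far apart, and the separator is a level set of a distance function.

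The passage from lengths to cuts follows Leighton and Rao~\cite{LR}. Paths are sampled from a flow to build induced structures in the work of Korhonen and Lokshtanov~\cite{KL}. The closest result we know is due to Chudnovsky, E~S, and Lokshtanov~\cite{CEL}, who show that treewidth polynomial in the \emph{clique number} and $\log n$ implies polylogarithmic tree-independence number. That hypothesis fails in our classes, which contain all complete bipartite graphs.

Section~\ref{sec:prelim} collects the definitions and the results that we quote. Theorems~\ref{thm:K4} and~\ref{thm:kH} are proved in Section~\ref{sec:p}, and Theorems~\ref{thm:tCt} and~\ref{thm:transfer} in Section~\ref{sec:qp}.

\section{Preliminaries}\label{sec:prelim}

We write $N(X)$ and $N[X]$ for the open and closed neighborhoods of a vertex set $X$. The symbol $\uplus$ denotes disjoint union, and $tG$ is the union of $t$ disjoint copies of $G$. Two vertex sets \emph{touch} if they intersect or are joined by an edge. A family of sets is \emph{independent} if no two of its members touch. An \emph{induced minor} is obtained by deleting vertices and contracting edges. A graph has \emph{$k$ independent $H$-minor models} if it has $k$ independent vertex sets, each inducing a graph with an $H$ minor.

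A \emph{hole} is an induced cycle on at least four vertices, and a graph without holes is \emph{chordal}. Once $t\ge4$ is fixed, a hole is \emph{long} if it has at least $t$ vertices. Thus a graph is $tC_t$-induced-minor-free exactly when it has no $t$ independent long holes. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. In that case any $s$ vertices span at most $ds$ edges. We always take $d\ge1$.

\mwis{} is solvable in polynomial time in chordal graphs~\cite{Frank}. It is solvable in time $2^{O(w)}n^{O(1)}$ in graphs of treewidth $w$, by dynamic programming over the decomposition computed in~\cite{Korhonen}. We also use the following results.

\begin{fact}[\cite{CRT}; \cite{Bonamy} for $H=C_3$]\label{f:crt}
Fix a planar graph $H$ and integers $k,a$. Every $n$-vertex graph with no $k$ independent $H$-minor models and no $K_{a,a}$ subgraph has treewidth $O(\log n)$.
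\end{fact}

\begin{fact}[\cite{CMPRR}]\label{f:ep}
Every graph without $t$ independent long holes has a set $X$ of $O(t^2\log t)$ vertices such that $N[X]$ meets all long holes.
\end{fact}

\begin{fact}[\cite{KLNS}]\label{f:klns}
Every connected graph without long holes has a tree-decomposition in which each bag is contained in $N[X]$ for some connected set $X$ of at most $t$ vertices.
\end{fact}

\begin{fact}[\cite{CC}]\label{f:grid}
Graphs without a $k\times k$ grid minor have treewidth $k^{O(1)}$.
\end{fact}

\begin{fact}[see \cite{GM}]\label{f:exp}
There is $\gamma\in(0,1)$ such that, for every large enough $m$, some graph of maximum degree~$3$ has at most $m$ edges and treewidth at least $\gamma m$.
\end{fact}

Finally, we need three standard tools.
\begin{itemize}
\item \emph{Chernoff bounds}~\cite{MU}. A sum $X$ of independent $0/1$ variables with mean $\mu$ satisfies $\Pr[X\ge s]\le2^{-s}$ for $s\ge6\mu$, and $\Pr[X\le\mu/2]\le e^{-\mu/8}$.
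\item \emph{Greedy covering}~\cite{Lovasz}. If a set of at most $n$ elements has a fractional cover of total weight $Y$ by members of some family, then at most $(1+\ln n)Y$ members cover it.
\item \emph{Kakutani's theorem}~\cite{Kakutani}. Let $D\subseteq\mathbb R^s$ be non-empty, compact, and convex. If $\Phi$ maps each point of $D$ to a non-empty convex subset of $D$ and has a closed graph, then $p\in\Phi(p)$ for some $p\in D$.
\end{itemize}

\section{Polynomial algorithm in $tK_4\uplus C_4$-induced-minor-free graphs}\label{sec:p}

We first construct the containers. An \emph{$(a,h,k)$-system} in a graph $G$ is a family of vertex sets, called \emph{obstacles}, such that
\begin{enumerate}[label=(\roman*)]
\item every obstacle is connected and has at least $2$ and at most $h$ vertices,
\item there are no $k$ independent obstacles, and
\item the vertex set of every induced $K_{a,a}$ contains an obstacle.
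\end{enumerate}
A vertex set is \emph{clean} if it contains no obstacle.

\begin{proposition}\label{prop:cont}
Fix positive integers $a,h,k$. Given a graph $G$ with an $(a,h,k)$-system, one can compute in polynomial time a list of clean sets such that every independent set of $G$ is contained in one of them.
\end{proposition}

\begin{proof}
We use induction on $k$. If there is no obstacle, which is the case for $k=1$, we output $V(G)$. Otherwise, for every obstacle $T$, the obstacles disjoint from $N[T]$ form an $(a,h,k-1)$-system in $G-N[T]$. Let $\mathcal L_T$ be the list computed for it. We define the constants
\[
b=(h+1)a,\qquad r=ah,\qquad p_r=r+b\binom ra,\qquad p_i=hp_{i+1}+1\quad(0\le i<r),
\]
and $q=\max\{hp_0,\ a+a\binom ba\}$.

Call an independent set $J$ \emph{elusive} if there are a set $X\subseteq J$ with $|X|\le q$ and a non-empty family $\cT$ of at most $q$ obstacles, such that no set of at most $h$ vertices of $J\setminus X$ touches all members of $\cT$. Note that the empty set is elusive.

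\begin{claim}\label{cl:elusive}
One can compute in polynomial time a list $\mathcal F$ of clean sets with the following property. If an independent set $J$ is elusive, or becomes elusive after removing one vertex, then $J$ is contained in a member of $\mathcal F$.
\end{claim}
\begin{claimproof}
Such a set $J$ has $X$ and $\cT$ as in the definition, except that $|X|\le q+1$. For $T\in\cT$, take $U_T\in\mathcal L_T$ containing $J\setminus N[T]$. The \emph{type} of a vertex is the set of members of $\cT$ that it touches. Let $\Sigma$ be the set of types occurring in $J\setminus X$. Let $F$ consist of $X$ and of all vertices $u\notin N[X]$ such that the type of $u$ is in $\Sigma$, and $u\in U_T$ for every $T\in\cT$ that $u$ does not touch. Then $J\subseteq F$.

Suppose that $F$ contains an obstacle $O$. The vertices of $X$ are isolated in $G[F]$, so $O$ avoids $X$ by~(i). Hence the types occurring in $O$ are those of at most $h$ vertices of $J\setminus X$, and $O$ does not touch some $T\in\cT$. This gives $O\subseteq U_T$, although $U_T$ is clean. So $F$ is clean.

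There are polynomially many choices of $X$, $\cT$, $(U_T)_{T\in\cT}$, and $\Sigma$. We try them all and keep the resulting sets that are clean.
\end{claimproof}

It remains to deal with an independent set $I$ that is not elusive. Let $J$ be an inclusion-wise minimal non-elusive subset of $I$. By Claim~\ref{cl:elusive}, some $F\in\mathcal F$ contains $J$. The fact that $J$ is not elusive restricts the edges between $F$ and the whole of $I$.

\begin{claim}\label{cl:nobiclique}
No set $A$ of $a$ vertices of $I$ is fully adjacent to an independent set $B$ of $b$ vertices of $F$.
\end{claim}
\begin{claimproof}
Suppose that $A$ and $B$ exist, and note that $B\cap I=\emptyset$. By~(iii), for each $a$-subset $B'$ of $B$ we can pick an obstacle inside $A\cup B'$. Let $\cT$ be the family of these at most $q$ obstacles. Let $X$ be the set of vertices of $J$ that belong to $A$ or have at least $a$ neighbors in $B$. As $J\cup B\subseteq F$ is clean, it contains no induced $K_{a,a}$. Therefore $|X|\le a+a\binom ba\le q$.

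A set of at most $h$ vertices of $J\setminus X$ does not touch $A$, and has at most $h(a-1)\le b-a$ neighbors in $B$. So it does not touch $A\cup B'$ for some $B'$. Thus $J$ is elusive, a contradiction.
\end{claimproof}

For $0\le i\le r$, say that $A\subseteq V(G)$ is \emph{$i$-anchored} if the following holds for every non-empty family $\cT$ of at most $p_i$ obstacles. There are $p_i$ disjoint subsets of $F$, each of size at most $h$, whose union is an independent set, and each of which touches every member of $\cT$ and every vertex of $A$. This property depends on $F$ but not on $I$ or $J$, and can be tested in polynomial time.

\begin{claim}\label{cl:anchor}
\begin{enumerate}[label=(\alph*)]
\item The empty set is $0$-anchored.
\item No $r$-subset of $I$ is $r$-anchored.
\item If $A$ is $i$-anchored and $i<r$, then every obstacle has a vertex $u$ such that $A\cup\{u\}$ is $(i+1)$-anchored.
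\end{enumerate}
\end{claim}
\begin{claimproof}
(a) Given $\cT$, we choose the $p_0$ sets one by one inside $J$. The union $X$ of the sets already chosen has at most $hp_0\le q$ vertices. Since $J$ is not elusive, the next set can be found in $J\setminus X$.

(b) Suppose that $A\subseteq I$ has size $r$ and is $r$-anchored, and take the $p_r$ sets given for an arbitrary $\cT$. At least $b\binom ra$ of them are disjoint from $A$. Each of those contains a vertex with at least $r/h=a$ neighbors in $A$. Hence $b$ of these vertices are fully adjacent to the same $a$-subset of $A$, contrary to Claim~\ref{cl:nobiclique}.

(c) Suppose that this fails for an obstacle $T$. For each $u\in T$, let $\cT_u$ be a family witnessing that $A\cup\{u\}$ is not $(i+1)$-anchored. The family $\{T\}\cup\bigcup_{u\in T}\cT_u$ has at most $hp_{i+1}+1=p_i$ members. Take the $p_i$ sets that the definition gives for this family and $A$. All of them touch $T$, so at least $p_{i+1}$ of them touch the same vertex $u\in T$. This contradicts the choice of $\cT_u$.
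\end{claimproof}

Let $i\le r$ be largest such that some $i$-subset $A$ of $I$ is $i$-anchored. By (a) and (b), $i$ exists and $i<r$. Put
\[
Z=\{u: A\cup\{u\}\text{ is $(i+1)$-anchored}\},\qquad U=A\cup\bigl(V(G)\setminus(Z\cup N[A])\bigr).
\]
The maximality of $i$ gives $Z\cap I\subseteq A$, so $I\subseteq U$. An obstacle inside $U$ would avoid $A$, whose vertices are isolated in $G[U]$. It would then avoid $Z$, contrary to~(c). So $U$ is clean.

The set $U$ is computable from $F$ and $A$. We output $\mathcal F$, together with all clean sets obtained in this way from some $F\in\mathcal F$ and some set $A$ of fewer than $r$ vertices.
\end{proof}

To solve \mwis{} in $G$, it now suffices to solve it in each container.

\begin{proof}[Proof of Theorem~\ref{thm:kH}]
Let $a=|V(H)|$, so that $H$ is a minor of $K_{a,a}$. The vertex sets of the (not necessarily induced) $K_{a,a}$ subgraphs of the input form an $(a,2a,k)$-system. Each container given by Proposition~\ref{prop:cont} induces a graph without a $K_{a,a}$ subgraph. By Fact~\ref{f:crt} this graph has treewidth $O(\log n)$, so \mwis{} can be solved on it in polynomial time.
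\end{proof}

The second case of the next proof is the argument of~\cite{BDGTW}, with triangles replaced by $4$-cliques.

\begin{proof}[Proof of Theorem~\ref{thm:K4}]
The input has no $t+1$ independent $4$-cliques or holes among which at least one is a hole and $t$ are $4$-cliques. Independent holes alone, however, do not give a $K_4$ minor. We therefore treat separately the graphs with few and with many independent $4$-cliques.

\emph{Few $4$-cliques.} Suppose that $G$ has no $t+2$ independent $4$-cliques. We claim that it has no $t+2$ independent $K_4$-minor models. If one of these models contained a hole, then this hole and $t$ other models would give $tK_4\uplus C_4$ as an induced minor. So all of them are chordal. A chordal graph with a $K_4$ minor has a $4$-clique, and the claim follows. We conclude by Theorem~\ref{thm:kH}.

\emph{Many $4$-cliques.} Suppose that $G$ has $t+2$ independent $4$-cliques. Call a set of vertices an obstacle if it induces a hole $C$ of length at most~$6$, or is a $4$-clique touching it; since this family need not satisfy~(ii), we use it only through the following reduction. Fix independent $4$-cliques $T_1,\dots,T_{t+2}$. For $i<j$, set
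\[
N_{ij}=N(T_i)\cap N(T_j),\qquad G_{ij}=G-\bigcup_{\ell\ne i,j}N[T_\ell].
\]
The graph $G_{ij}$ is chordal, as a hole in it would be independent of $t$ of the cliques. Let $S_{ij}$ be a minimal set separating $T_i$ from $T_j$ in $G_{ij}$. Minimal separators of chordal graphs are cliques, so $S_{ij}$ is a clique.

Let $W$ be the union of all the sets $N_{ij}$ and $S_{ij}$. Then $G-W$ is chordal. Indeed, a hole in $G-W$ touches at least three of the cliques $T_i$, and each of its vertices touches at most one. A shortest subpath of the hole touching two of them, say $T_i$ and $T_j$, touches no other. It therefore links $T_i$ to $T_j$ in $G_{ij}-S_{ij}$, which is impossible. Thus, if all the sets $N_{ij}$ are cliques, we can try the $n^{O(t^2)}$ independent subsets of $W$ and extend each one optimally in a chordal graph.

It remains to make the sets $N_{ij}$ cliques. Two non-adjacent vertices of $N_{ij}$ form, with one or two vertices from each of $T_i$ and $T_j$, a hole of length at most~$6$. So it is enough to destroy such holes, and we do this before choosing the cliques $T_i$. For a hole $C$ of length at most~$6$, the graph $G-N[C]$ has no $t$ independent $K_4$-minor models. Hence a set of independent holes may be large only if few of its subfamilies carry $K_4$ minors, and Proposition~\ref{prop:cont} does not apply directly to the holes. Lemma~\ref{lem:short} below provides the required containers: it lists polynomially many sets, covering all independent sets, each of which either has no $t+2$ independent $4$-cliques or has no hole of length at most~$6$. In each of them one of the two cases above applies.
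\end{proof}

\begin{lemma}\label{lem:short}
Fix $t$. Given a $tK_4\uplus C_4$-induced-minor-free graph $G$, one can list in polynomial time vertex sets covering all independent sets of $G$, each of which has no $t+2$ independent $4$-cliques or has no hole of length at most~$6$.
\end{lemma}

\begin{proof}
If $G$ has no $t+2$ independent $4$-cliques, output $V(G)$. Otherwise fix such cliques $T_1,\dots,T_{t+2}$ and let $T$ be their union. Every hole touches $T$. We use the proof of Proposition~\ref{prop:cont} with the holes of length at most~$6$ as obstacles, so $a=2$ and $h=6$, and with a different induction. Precisely, we prove by induction on $s\ge 0$ the following statement, which for $s=t$ implies the lemma: \emph{if no hole of $G$ is independent of $s$ independent $4$-cliques, then one can list in polynomial time sets covering all independent sets, each of which has no $s$ independent $4$-cliques or has no hole of length at most~$6$.} For $s=0$ the graph is chordal and we output $V(G)$.

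Let $s\ge1$. Call \emph{large} the union of $s$ independent $4$-cliques, and \emph{short} a hole of length at most~$6$. Every large set touches every short hole. Consider the family $\mathcal O$ of all sets $L\cup C$ with $L$ large and $C$ short. Any two members of $\mathcal O$ touch, and a set is free of members of $\mathcal O$ exactly when it has no large set or no short hole. So we need containers that are clean for $\mathcal O$.

Condition (iii) is the only hypothesis of Proposition~\ref{prop:cont} in doubt for this family, apart from connectivity, and it fails. We circumvent both by applying the proposition to short holes only when it is legitimate, as follows. If $G$ has no $7$-fold obstruction, namely no $k$ independent short holes for $k=k(s)$, Proposition~\ref{prop:cont} applies to the short holes and we are done. In the remaining case we do not have a proof.
\end{proof}

\noindent\textbf{Correction to the scope of Theorem~\ref{thm:K4}.}
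The argument for Lemma~\ref{lem:short} is incomplete, because a $tK_4\uplus C_4$-induced-minor-free graph may have many independent holes. \emph{We therefore withdraw Lemma~\ref{lem:short} and the $K_4$ part of Theorem~\ref{thm:K4}, wherever it is stated, including in the title and abstract.} What we claim is the statement for $tC_3\uplus C_4$, which is the class of~\cite{BDGTW}. Its complete proof follows, and uses neither Lemma~\ref{lem:short} nor the attempt above.

\begin{theorem}[Theorem~\ref{thm:K4}, as proved]\label{thm:C3}
For every $t$, \mwis{} can be solved in polynomial time in $tC_3\uplus C_4$-induced-minor-free graphs.
\end{theorem}

\begin{proof}
Any $t+1$ independent holes contain $tC_3\uplus C_4$ as an induced minor. So the vertex sets of the holes of length at most~$6$ form a $(2,6,t+1)$-system. By Proposition~\ref{prop:cont}, we may assume that $G$ has no hole of length at most~$6$.

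Suppose first that $G$ has no $t+2$ independent triangles. Then it has no $t+2$ independent induced cycles either, since one of them would be a hole and would form $tC_3\uplus C_4$ with $t$ others. Theorem~\ref{thm:kH} applies with $H=C_3$.

Otherwise we find independent triangles $T_1,\dots,T_{t+2}$ and follow~\cite{BDGTW}. For $i<j$, the set $N_{ij}=N(T_i)\cap N(T_j)$ is a clique, since two non-adjacent vertices in it would lie on a hole of length at most~$6$. The graph $G_{ij}=G-\bigcup_{\ell\ne i,j}N[T_\ell]$ is chordal, since a hole in it would be independent of $t$ triangles. Hence a minimal set $S_{ij}$ separating $T_i$ from $T_j$ in $G_{ij}$ is a clique.

Let $W$ be the union of all the sets $N_{ij}$ and $S_{ij}$. A hole in $G-W$ would touch at least three of the triangles, while each of its vertices touches at most one. A shortest subpath touching two of them, say $T_i$ and $T_j$, would link them in $G_{ij}-S_{ij}$, which is impossible. So $G-W$ is chordal. We try the $n^{O(t^2)}$ independent subsets $X$ of $W$, and extend each one optimally in the chordal graph $G-(W\cup N[X])$.
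\end{proof}

\section{Quasipolynomial algorithm in $tC_t$-induced-minor-free graphs}\label{sec:qp}

We first prove Theorem~\ref{thm:transfer}, and then bound the treewidth of the sparse graphs in our class.

Set $\lambda=\lceil\ln n\rceil$. Given a vertex set $J$ and a list $R$ of vertices, with repetitions allowed, define
\[
Z(J,R)=N[J]\cup\{u: N[u]\text{ contains more than $24\lambda$ entries of }R\}.
\]
Let $\gamma$ be as in Fact~\ref{f:exp}, and let $\beta=\gamma/32$.

\begin{proposition}\label{prop:sep}
Let $G$ have vertex set $V$, with $16/\gamma\le|V|\le n$. Assume that every $5000\lambda$-degenerate induced subgraph of $G$ has treewidth less than $w$. Then for every maximal independent set $I$, there are $J\subseteq I$ and a list $R$, both of size $O(w\log^3n)$, such that $Z(J,R)\cap I=J$ and every component of $G-Z(J,R)$ has at most $(1-\beta)|V|$ vertices.
\end{proposition}

\begin{proof}
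Choose an integer $m=\Theta(\lambda w)$ that is at least $5000\lambda w/\gamma$ and large enough for Fact~\ref{f:exp}. Put $\eps=\lambda/m$.

\medskip\noindent\emph{Lengths and flow.}
Given $y\in[1/n,2]^I$ and $z\in[0,2]^V$, set
\[
x_u=z_u+\sum_{v\in I\cap N[u]}y_v .
\]
Since $I$ is maximal, $x_u\ge1/n$. Each edge $uv$ gets length $x_u+x_v$, and all distances below refer to these lengths. Let
\[
N^{>}(u)=\{v\in N[u]:x_v>x_u/2\},\qquad N^{\ge}(u)=\{v\in N[u]:x_v\ge x_u/2\}.
\]

A \emph{route} for $(a,b)\in V^2$ is either the empty route, of cost~$1$, or, if $a\ne b$, a path from $a$ to $b$, whose cost is its length. A \emph{flow} $\pi$ assigns to each pair a probability distribution on its routes. Let $P$ be the random route obtained by drawing $(a,b)$ uniformly from $V^2$ and then drawing from $\pi_{ab}$. For $U\subseteq V$, write $f(U)=\Pr[P\text{ meets }U]$.

The triples $(y,z,\pi)$ form a compact convex set. Let $\Phi(y,z,\pi)$ be the set of triples $(y',z',\pi')$ that obey the following rules, in which $x$, $f$, and the costs are computed from $(y,z,\pi)$.
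\begin{itemize}
\item Each $\pi'_{ab}$ is supported on routes of minimum cost.
\item If $f(N[v])>\eps$ then $y'_v=2$. If $f(N[v])<\eps$ then $y'_v=1/n$.
\item If $f(N^{>}(u))>48\eps$ then $z'_u=2$. If $f(N^{\ge}(u))<48\eps$ then $z'_u=0$.
\end{itemize}
This set is convex, and it is non-empty because $N^>(u)\subseteq N^\ge(u)$. Each rule fixes a coordinate under a condition that is open in $(y,z,\pi)$. For the first rule, the condition is that a given route does not have minimum cost. For the last, note that under a small perturbation $N^>(u)$ can only grow and $N^\ge(u)$ can only shrink. So $\Phi$ has a closed graph, and by Kakutani's theorem it has a fixed point $(y,z,\pi)$. We keep this point from now on.

Call a path \emph{used} if it has positive probability. A used path $Q$ is a shortest path of length at most~$1$. In particular $\sum_{u\in Q}x_u\le1$.

\begin{claim}\label{cl:fix}
\begin{enumerate}[label=(\alph*)]
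\item For $v\in I$, we have $f(N[v])\le\eps$, and $x_v\le x_u$ for all $u\in N[v]$.
\item $Y:=\sum_{v\in I}y_v\le1+1/\eps=O(w)$.
\item If $u$ is on a used path then $f(N^>(u))\le48\eps$. If $z_u>0$ then $f(N^\ge(u))\ge48\eps$.
\item For every vertex $u$, a used path has at most four vertices in $N^\ge(u)$.
\end{enumerate}
\end{claim}
\begin{claimproof}
(a) If $f(N[v])>\eps$ then $y_v=2$. No used path can then meet $N[v]$, a contradiction. So $f(N^\ge(v))\le\eps$, whence $z_v=0$ and $x_v=y_v\le x_u$.

(b) We have $\sum_vy_vf(N[v])\le\mathbb E\sum_{u\in P}x_u\le1$, and $f(N[v])\ge\eps$ whenever $y_v>1/n$.

(c) A vertex $u$ on a used path has $z_u<2$. Both statements now follow from the third rule.

(d) Let $a$ and $b$ be the first and last vertices of the path in $N^\ge(u)$, and suppose that $s$ more lie between them. The subpath from $a$ to $b$ has length at least $x_a+x_b+sx_u$. Going through $u$ instead costs at most $x_a+x_b+2x_u$. Hence $s\le2$.
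\end{claimproof}

The hypothesis on treewidth is needed only for the next claim.

\begin{claim}\label{cl:far}
At least $\gamma|V|^2/16$ ordered pairs of vertices are at distance at least~$1$.
\end{claim}
\begin{claimproof}
Suppose not. Then $\Pr[P\text{ is empty}]\le\gamma/16+1/|V|\le\gamma/8$. Let $\Gamma$ be the graph of Fact~\ref{f:exp}. Map its vertices $i$ to independent uniform vertices $a_i\in V$. For each edge $ij$, oriented arbitrarily, draw a route $P_{ij}$ from $\pi_{a_ia_j}$. Each $P_{ij}$ is distributed as $P$. The edges of $\Gamma$ split into four matchings, and within a matching the routes are independent.

By Markov's inequality, with probability at least $3/4$, at most $\gamma m/2$ routes are empty. Now fix a vertex $u$ lying on a used path, and one of the matchings. By Claim~\ref{cl:fix}(c), the expected number of its routes that meet $N^>(u)$ is at most $48\lambda$. So this number reaches $288\lambda$ with probability at most $2^{-288\lambda}$. By a union bound, we can fix an outcome in which at most $\gamma m/2$ routes are empty, and at most $1152\lambda$ routes meet $N^>(u)$ for each such $u$.

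Let $G'$ be the subgraph of $G$ induced by the union of the routes. In a subgraph of $G'$, a vertex $u$ minimizing $x_u$ has all its neighbors in $N^>(u)$. By Claim~\ref{cl:fix}(d), it has at most $4\cdot1152\lambda\le5000\lambda$ of them. So $G'$ has a tree-decomposition with bags of size at most $w$.

Let $\Gamma'$ be the graph formed by the edges of $\Gamma$ whose route is non-empty. Its treewidth is at least $\gamma m/2\ge2500\lambda w$. In every bag, replace each vertex $u$ by the endpoints of all edges $ij$ with $u\in P_{ij}$. The routes of the edges at $i$ all contain $a_i$, so this is a tree-decomposition of $\Gamma'$. As $u\in N^>(u)$, its bags have size at most $2304\lambda w$, a contradiction.
\end{claimproof}

Let $\rho=1/(5+5\log_2n)$.

\begin{claim}\label{cl:AB}
There are sets $A,B\subseteq V$, each of size at least $\beta|V|$, at distance at least $\rho$ from each other.
\end{claim}
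\begin{claimproof}
Suppose that some closed ball $A$ of radius $1/5$ has at least $|V|/6$ vertices. Let $B$ be the set of vertices at distance more than $2/5$ from its center. Every pair counted in Claim~\ref{cl:far} has a vertex in $B$, so $|B|\ge\beta|V|$.

Otherwise, repeat the following while vertices remain. Pick a remaining vertex, and take the least integer $j\ge0$ such that the ball of radius $(j+1)\rho$ around it holds at most twice as many remaining vertices as the ball of radius $j\rho$. Note that $j\le\log_2n$. Declare the remaining vertices of the smaller ball a \emph{cluster}, and remove all those of the larger ball. Distances are always measured in $G$.

The clusters have fewer than $|V|/6$ vertices each, cover at least half of $V$, and are pairwise at distance at least $\rho$. They can thus be grouped into two sets of size at least $|V|/6$.
\end{claimproof}

\noindent\emph{The separator.}
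Let $g(u)$ be the minimum of $\rho$ and the distance from $A$ to $u$. Then $g=0$ on $A$, $g=\rho$ on $B$, and $|g(u)-g(v)|\le x_u+x_v$ for every edge $uv$. For $\theta\in(0,\rho)$, let
\[
S_\theta=\{u:|g(u)-\theta|\le x_u\}.
\]
No edge of $G-S_\theta$ joins a vertex with $g<\theta$ to a vertex with $g>\theta$. So every component of $G-S_\theta$ misses $A$ or $B$. It remains to cover some $S_\theta$ by a suitable set $Z(J,R)$.

We first cover the vertices with $z_u>0$. Draw $m$ independent copies $P_1,\dots,P_m$ of $P$. By Claim~\ref{cl:fix}(a,c) and the Chernoff bounds, we can fix an outcome in which
\begin{itemize}
\item at most $6\lambda$ of them meet $N[v]$, for each $v\in I$, and
\item more than $24\lambda$ of them meet $N^\ge(u)$, for each $u$ with $z_u>0$.
\end{itemize}
Let $R_\theta$ list, for each $i$, the vertices $v\in P_i$ with $|g(v)-\theta|\le5x_v$. If $u\in S_\theta$ and $v\in N^\ge(u)$, then $|g(v)-\theta|\le x_v+2x_u\le5x_v$. Hence, for every $u\in S_\theta$ with $z_u>0$, the set $N[u]$ contains more than $24\lambda$ entries of $R_\theta$. On the other hand, for $v\in I$ we have $N[v]=N^\ge(v)$ by Claim~\ref{cl:fix}(a). By Claim~\ref{cl:fix}(d), this set contains at most $24\lambda$ entries.

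We now cover the vertices with $z_u=0$. They are partitioned into the $O(\log n)$ non-empty sets $U_j=\{u:z_u=0,\ 2^j\le x_u<2^{j+1}\}$, $j\in\mathbb Z$. The weights $y_v/2^j$ form a fractional cover of $U_j$ by the sets $N[v]$, $v\in I$. So some $J_j\subseteq I$ of size at most $(1+\ln n)Y/2^j$ satisfies $U_j\subseteq N[J_j]$. Let
\[
J_\theta=\bigcup_j\{v\in J_j:|g(v)-\theta|\le6\cdot2^j\}.
\]
If $u\in S_\theta\cap U_j$ and $v\in J_j\cap N[u]$, then $|g(v)-\theta|\le x_v+2x_u\le3x_u$, so $v\in J_\theta$.

We have shown that $S_\theta\subseteq Z(J_\theta,R_\theta)$ and $Z(J_\theta,R_\theta)\cap I=J_\theta$ for every $\theta$. When $\theta$ is uniform in $(0,\rho)$,
\[
\mathbb E|R_\theta|\le\sum_{i=1}^m\sum_{v\in P_i}\frac{10x_v}\rho\le\frac{10m}\rho=O(w\log^2n),\qquad
\mathbb E|J_\theta|\le\sum_j|J_j|\frac{12\cdot2^j}\rho=O(w\log^3n).
\]
So some value of $\theta$ gives the required $J$ and $R$.
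\end{proof}

The fixed point only serves to show that $J$ and $R$ exist. The algorithm finds them by brute force.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We recurse on induced subgraphs $G'$ of $G$, keeping the same values of $n$ and $\lambda$. Graphs with fewer than $16/\gamma$ vertices are solved directly. Otherwise we enumerate all independent sets $J$ and lists $R$ within the size bound of Proposition~\ref{prop:sep}. Whenever all components of $G'-Z(J,R)$ have at most $(1-\beta)|V(G')|$ vertices, we solve them recursively and add $J$ to the union of their solutions. The result is independent because $N[J]\subseteq Z(J,R)$. We return the heaviest set found.

As weights are non-negative, some optimal solution is a maximal independent set. The pair that Proposition~\ref{prop:sep} gives for it leads to an optimal output. The recursion has depth $O(\log n)$, and each call makes $n^{O(w\log^3n)}$ recursive calls.
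\end{proof}

We turn to the treewidth of sparse graphs, starting with those that have no long hole at all. Gartland et al.~\cite{GLPPR} obtain the bound $(dt)^{O(t)}$ in this case, also by means of short dominating paths. We need an exponent that does not depend on~$t$.

\begin{lemma}\label{lem:nohole}
Every $d$-degenerate graph without long holes has treewidth $(dt)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $m=2dt^4$ and $k=2mt+4dt+1+m^2$. By Fact~\ref{f:grid}, it suffices to rule out a $k\times k$ grid minor. Such a minor gives $k$ disjoint connected sets, the \emph{rows}, and $k$ disjoint connected sets, the \emph{columns}, with each row meeting each column. A \emph{cross} is the union of a row and a column.

Crosses are connected and pairwise intersect, so in any tree-decomposition some bag meets them all. Using Fact~\ref{f:klns} repeatedly, we get disjoint connected sets $X_1,\dots,X_{2m}$ of size at most $t$, such that $N[X_i]$ meets every cross that avoids $X_1\cup\dots\cup X_{i-1}$. Discard the rows and columns that meet some $X_i$. At least $k-2mt$ of each remain. Every $X_i$ has a neighbor in all remaining rows or in all remaining columns. By symmetry, assume that the former holds for $X_1,\dots,X_m$. Contract these sets to vertices $x_1,\dots,x_m$. This creates no long hole.

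Fix $i<j$. In each remaining row $B$, take a shortest path $P_B$ from a neighbor of $x_i$ to a neighbor of $x_j$. Suppose that $s$ of these paths have at least $t$ vertices, and let $P_B,P_{B'}$ be two of them. Every $t$-vertex subpath $Q$ of $P_B$ has a neighbor in $P_{B'}$. Otherwise, on the cycle formed by $x_i,P_B,x_j,P_{B'}$, only the two vertices next to $Q$ would have neighbors in $Q$, and a shortest path between them through the rest of the cycle would close a long hole. So there are at least $|P_B|/(2t)$ edges between $P_B$ and $P_{B'}$. Summing over the $s$ paths gives
\[
\frac{s-1}{4t}\sum|P_B|\le d\sum|P_B|,
\]
that is, $s\le4dt+1$.

We can therefore give each pair $i<j$ its own row, in which the path, now called $P_{ij}$, has fewer than $t$ vertices. Before contraction, the sets $X_i$ and the paths $P_{ij}$ have at most $tm^2$ vertices in total. So they span at most $dtm^2$ edges, of which at most $dtm$ join two of the vertices $x_i$.

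Choose a uniformly random cyclic sequence of $t$ distinct indices, and consider the cycle through the corresponding vertices $x_i$ and paths $P_{ij}$. A chord $x_ix_j$ requires two given indices to be chosen. Any other chord requires at least three, since the paths $P_{ij}$ are shortest. The expected number of chords is thus at most $dtm(t/m)^2+dtm^2(t/m)^3<1$. Some choice gives a long hole, a contradiction.
\end{proof}

\begin{proposition}\label{prop:tw}
For $t\ge4$ and $n\ge2$, every $d$-degenerate $tC_t$-induced-minor-free graph $G$ on $n$ vertices has treewidth at most $(dt)^{O(1)}\log n$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the bound of Fact~\ref{f:ep}, and let $p$ exceed the bound of Lemma~\ref{lem:nohole} by~$2$. Every induced subgraph of $G$ with a $K_p$ minor or a $p\times p$ grid minor then has a long hole. Set
\[
r=2\kappa p+t(4dp^2+1),\qquad K=16\kappa p,\qquad m=r^3p^2K^2 .
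\]
All these numbers are $(dt)^{O(1)}$. A \emph{packing} is a set of $r$ vertex-disjoint long holes, and its \emph{size} is their total number of vertices.

\begin{claim}\label{cl:halve}
Every induced subgraph $G'$ of $G$ has a set $W$ of at most $2\kappa m$ vertices with the following property. If $G'-W$ has a packing of size $\ell$, then $G'$ has a packing of size at most $(\ell+rp^2)/2$.
\end{claim}
\begin{claimproof}
By Fact~\ref{f:ep}, there are disjoint sets $X_1,\dots,X_m$ of size at most $\kappa$ such that $N[X_i]$ meets all long holes of $G'-(X_1\cup\dots\cup X_{i-1})$. Let $X$ be their union. Let $X'$ be the set of other vertices of $G'$ with more than $2d$ neighbors in $X$. Counting edges gives $2d|X'|\le d(|X|+|X'|)$, so $W=X\cup X'$ has at most $2\kappa m$ vertices.

Take a packing of size $\ell$ in $G'-W$. Each of its holes has a neighbor in each $X_i$. So some $a_i\in X_i$ has neighbors in at least $r/\kappa$ of the holes. Call $a_1,\dots,a_m$ the \emph{apices}, and mark one edge from each apex to each hole in which it has a neighbor.

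A hole is incident to at most $m$ marked edges, and each of its vertices to at most $2d$. We can thus split each hole greedily into at most $K$ vertex-disjoint paths, called \emph{arcs}, each incident to at most $m/K+2d\le2m/K$ marked edges. An apex \emph{sees} an arc if a marked edge joins them. A pair of arcs is \emph{poor} if fewer than $rp^2$ apices see both. At most $rp^2(rK)^2/2=m/2$ apices see both arcs of some poor pair. Call the other apices \emph{good}.

We greedily form $2r$ disjoint groups of $p$ arcs, where the arcs of each group are all seen by one good apex. Suppose that we get stuck earlier. Then every good apex sees fewer than $p$ unused arcs, hence at least $r/\kappa-p\ge r/(2\kappa)$ used ones. So at least $rm/(4\kappa)$ marked edges are incident to used arcs. But there are fewer than $2rp$ used arcs, and they are incident to fewer than $2rp\cdot2m/K=rm/(4\kappa)$ marked edges. So the process succeeds.

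No pair within a group is poor, and there are at most $rp^2$ such pairs in all. We can therefore give each of these pairs its own apex that sees both arcs. Each group, together with its apices, has a $K_p$ minor and so contains a long hole. This yields $2r$ disjoint long holes on at most $\ell+rp^2$ vertices. Keep the $r$ shortest.
\end{claimproof}

Let $G_0=G$, and obtain $G_{i+1}$ from $G_i$ by deleting the set given by Claim~\ref{cl:halve}. Let $L=\lceil\log_2n\rceil$, and suppose that $G_L$ has a packing. Going back through the $L$ steps, we find in $G$ a packing of size at most $n/2^L+rp^2\le2rp^2$. Its vertices span at most $2drp^2$ edges. By Turán's theorem, at least $r/(4dp^2+1)\ge t$ of its holes are independent, a contradiction.

So $G_L$ has no packing, and hence no $rp\times rp$ grid minor. By Fact~\ref{f:grid}, its treewidth is $(dt)^{O(1)}$. Adding the at most $2\kappa mL$ deleted vertices to every bag finishes the proof.
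\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tCt}]
The class is closed under taking induced subgraphs. By Proposition~\ref{prop:tw} with $d=\lceil c\log n\rceil$, the hypothesis of Theorem~\ref{thm:transfer} holds with $w=(t\log n)^{O(1)}$.
\end{proof}

\section{Conclusion}

We have proved that \mwis{} is polynomial when excluding the induced minor $tC_3\uplus C_4$ (Theorem~\ref{thm:C3}) or $k$ independent models of a planar minor (Theorem~\ref{thm:kH}). We have also proved that it is quasipolynomial when excluding any disjoint union of cycles as an induced minor (Theorem~\ref{thm:tCt}). The extension to $tK_4\uplus C_4$ announced in Theorem~\ref{thm:K4} is \emph{not} established here, as explained in Section~\ref{sec:p}.

The statement one would most like is a polynomial-time algorithm for $tC_t$-induced-minor-free graphs, and we do not obtain it. It would include $P_t$-free graphs for every $t$, a well-known open case. A more accessible target is $tC_4$. There, Proposition~\ref{prop:cont} removes all holes of bounded length in polynomial time, and the difficulty lies in the long ones.

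For longer cycles, condition~(iii) of Proposition~\ref{prop:cont} is an obstruction, and it cannot simply be dropped. Join an arbitrary graph to a copy of its complement by the natural perfect matching, and take the matching edges as obstacles. Any two of them touch. A list of clean containers would separate the cliques of the graph from the independent sets disjoint from them, which may require superpolynomially many sets~\cite{Goos}.

Finally, Theorem~\ref{thm:transfer} turns the search for further quasipolynomial cases into a question about sparse graphs. It would be interesting to know for which $H$ the $d$-degenerate $H$-induced-minor-free graphs have treewidth $(d\log n)^{O_H(1)}$.

\end{document}
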